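# Perfect transmission of Higgs modes at all energies through barriers of arbitrary strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider Higgs modes of a lattice Bose superfluid incident on a barrier made by suppressing the hopping. For a δ-function barrier, perfect transmission is known to occur at a single wave number, and only below a critical strength. Within the same time-dependent Ginzburg-Landau theory, we prove that for every strength there is a smooth repulsive barrier that transmits Higgs modes perfectly at all energies and all angles. At large strength it can be chosen as a Mott-insulating slab, which is exponentially opaque to Nambu-Goldstone modes below the Higgs gap. These barriers have no antibound poles. We also show that the criterion found for the δ function holds for every bell-shaped barrier no wider than the healing length.

## I. Introduction

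A superfluid has phase oscillations, the gapless Nambu-Goldstone (NG) modes. Near a particle-hole symmetric transition it also has gapped amplitude oscillations, the Higgs modes [1], which have been observed in Bose gases in optical lattices [2].

A barrier deforms the order parameter, so collective modes do not tunnel like single particles. NG modes are perfectly transmitted in the low-energy limit [3], a property recently derived from symmetry alone [4]. For Higgs modes, a hopping barrier creates bound states [5,6]. Nakayama and Tsuchiya [7] showed that the barrier $V\delta(x)$ transmits Higgs modes perfectly at one wave number if $V\le 2/\sqrt3$. The effect disappears when an odd antibound state becomes bound. They found the same behavior numerically for a rectangular barrier. To our knowledge, theirs is the strongest result on perfect transmission of these modes.

Here we remove the restrictions on both the wave number and the strength. Let $v(x)$ be the barrier, $V=\int v\,dx$ its strength, and $k$ the wave number normal to it. We prove four statements.

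1. **For every $V>0$ there is an even, analytic, exponentially decaying barrier $v>0$ of strength $V$ whose Higgs transmission probability is $\mathcal T(k)=1$ for all $k>0$.**
2. For every sufficiently large $V$, this barrier can be chosen as a slab with $0<v<3$ and thickness $V/3+O(1)$. For fixed $0<k<2$ and any $0<\gamma<\sqrt{4-k^2}$, its NG transmission probability is $O(e^{-2\gamma V/3})$.
3. Every nonzero, bounded, exponentially decaying barrier $v\ge0$ with $\mathcal T\equiv1$ has at least two Higgs bound states, no antibound pole, and unbounded support.
4. Let $v\not\equiv0$ be even, bounded, nonincreasing in $|x|$, and zero for $|x|>1/2$. If there is no odd bound or threshold state, then $\mathcal T=1$ at exactly one $k\in(0,\sqrt2]$. Otherwise there is no such $k$.

We start from the reflectionless potentials of Kay and Moses [8]. Reflectionless fluctuations are familiar for kinks [9], including a kink on a specially coupled impurity [10]. Here the background must be the nodeless ground state of a repulsive barrier, and a reflectionless potential need not come from such a state. Deducing an external potential from a condensate profile is an established method [11]. For statement 1 we also borrow the idea of canceling exponentially small oscillations between several humps from the theory of nonlocal solitary waves [12].

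Section II sets up the model. Section III derives the four statements, with two sets of estimates deferred to the Appendices. Section IV concludes.

## II. Model

Near the Mott transition at commensurate filling, the Bose-Hubbard model leads to the dimensionless time-dependent Ginzburg-Landau (TDGL) equation [5,7]

$$-\partial_t^2\Psi=\left(-\tfrac12\nabla^2-1+|\Psi|^2+v(x)\right)\Psi. \tag{1}$$

Lengths are in units of the healing length, and $v\ge0$ describes reduced hopping. Let $\psi(x)>0$ be the static solution with $\psi(\pm\infty)=1$. Writing $n=\psi^2$ and $m=1-n$, we have

$$\psi''=2(v-m)\psi. \tag{2}$$

This solution is unique. The ratio $g$ of a second solution to $\psi$ obeys $(ng')'=2n^2g(g^2-1)$, which excludes a maximum above 1 and a minimum below 1. It is the ground state, because the energy of any $\Psi=\psi g$ exceeds that of $\psi$ by $\frac12\int[n|\nabla g|^2+n^2(|g|^2-1)^2]$ [13]. The maximum principle gives $\psi<1$ if $v\not\equiv0$.

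Phase and amplitude fluctuations with frequency $\omega$ and transverse wave vector $\mathbf k_\parallel$ satisfy, respectively,

$$-S''+2(v-m)S=k^2S,\qquad k^2=2\omega^2-k_\parallel^2, \tag{3}$$

$$-T''-UT=k^2T,\qquad k^2=2\omega^2-4-k_\parallel^2, \tag{4}$$

where $U=6m-2v$. The Higgs gap is $\Delta=\sqrt2$. Energy and angle enter only through $k$.

For either equation, let $f$ be the solution asymptotic to $e^{ikx}$ at $+\infty$. For an even barrier, let $f_{\rm e}$ and $f_{\rm o}$ be the even and odd solutions with $f_{\rm e}(0)=f_{\rm o}'(0)=1$. The Wronskian of $f(x)$ and $f(-x)$, together with ${\rm Im}\,\bar ff'=k$, gives

$$\mathcal T^{-1}=\frac{|f(0)f'(0)|^2}{k^2}=1+\frac{[{\rm Re}\,\bar f(0)f'(0)]^2}{k^2}. \tag{5}$$

## III. Tunneling problem of Higgs modes

### A. Condition for a reflectionless barrier

We use the following known family [8,14]. For distinct $\kappa_1,\dots,\kappa_N>0$, set

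$$U=2(\ln\tau)'',\qquad \tau=\sum_{\Omega\subset\{1,\dots,N\}}\ \prod_{i\in\Omega}\Big(e^{-2\kappa_ix}\prod_{j\notin\Omega}\frac{\kappa_i+\kappa_j}{|\kappa_i-\kappa_j|}\Big). \tag{6}$$

Then $U$ is even, positive, and exponentially decaying, with $\int U\,dx=4\sum\kappa_j$. Equation (4) has $N$ bound states and the transmission amplitude

$$t_{\rm h}=\prod_{j=1}^N\frac{k+i\kappa_j}{k-i\kappa_j}, \tag{7}$$

so $\mathcal T\equiv1$.

To find a barrier that produces $U$, we eliminate $v$ from Eq. (2):

$$\psi''=(4m-U)\psi,\qquad v=3m-U/2. \tag{8}$$

For $\phi=1-\psi$ the first equation reads

$$\phi''+8\phi=F(\phi)\equiv U(1-\phi)+12\phi^2-4\phi^3. \tag{9}$$

The function $H=\psi'^2+2m^2$ obeys $H'=Um'$. Hence solutions exist for all real $x$, and a solution with $\psi(+\infty)=1$ has $\sqrt H=O(\int_x^\infty U)$. Such a solution satisfies

$$\phi(x)=\int_x^\infty\frac{\sin\sqrt8(x'-x)}{\sqrt8}\,F(\phi(x'))\,dx'. \tag{10}$$

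For large $x$ the right side is a contraction in an exponentially weighted norm. There is therefore exactly one solution with $\psi(+\infty)=1$, and it depends continuously on $U$. In Secs. III B–D, $\psi$ denotes this solution.

In general $\psi$ oscillates as $x\to-\infty$. We have to choose the $\kappa_j$ so that

$$\psi'(0)=0,\qquad \psi>0\ \text{ and }\ v>0\ \text{ for }x\ge0. \tag{11}$$

Then $\psi$ is even and is the ground state of the analytic, exponentially decaying barrier $v$ in Eq. (8). This barrier has $\mathcal T\equiv1$.

### B. A single well

Let $U=\lambda z$ with $z={\rm sech}^2\kappa x$, and suppose that $b\equiv\lambda/(4+2\kappa^2)$ lies in $(0,1)$. We claim that

$$\psi>0,\qquad \psi'>0,\qquad m>bz\qquad\text{for all }x\ge0. \tag{12}$$

The integral operator in Eq. (10) multiplies $e^{-2j\kappa x}$ by $(8+4j^2\kappa^2)^{-1}$. The contraction thus also works on absolutely convergent power series in $e^{-2\kappa x}$, and $m=\sum_{j\ge1}m_jz^j$ for small $z$. Equation (8) implies

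$$m'''+8m'=24mm'-4Um'+2U'(1-m).$$

Using $(z^j)''=\kappa^2[4j^2z^j-2j(2j+1)z^{j+1}]$, we find $m_1=b$ and, for $j\ge2$,

$$(4\kappa^2j^2+8)m_j=\Big[\kappa^2(2j-2)(2j-1)-\lambda\Big(4-\frac2j\Big)\Big]m_{j-1}+12\sum_{i=1}^{j-1}m_im_{j-i}.$$

In particular, $m_2=3\kappa^2b(1-b)/(8\kappa^2+4)>0$. For $j\ge3$ the last term contains $24b\,m_{j-1}$. Induction then gives

$$m_j\ge\frac{(2j-2)(2j-1)+8b(\kappa^{-2}-1)}{4j^2+8\kappa^{-2}}\,m_{j-1}>0. \tag{13}$$

The factor is $1-3/(2j)+O(j^{-2})$, so $m_j\ge cj^{-3/2}$ for $j\ge2$, with some $c>0$.

By Pringsheim's theorem, a series with positive coefficients is singular at the positive point of its circle of convergence. Since $m$ is analytic for $0<z<1$, the series converges on that whole interval. Consequently,

$$2\psi\psi'=2\kappa\sqrt{1-z}\,\sum_j jm_jz^j>0\qquad(x>0),$$

and the limit at $x=0$ is at least $2\sqrt\pi\,\kappa c$. This proves Eq. (12).

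For $\kappa\le1$ we can drop the term containing $b$ in Eq. (13). The inequality $\prod_j(1+2/\kappa^2j^2)\le e^{\sqrt2\pi/\kappa}$ then gives

$$\psi'(0)\ge c_0\,\kappa\,m_2\,e^{-\sqrt2\pi/\kappa}, \tag{14}$$

with an absolute constant $c_0>0$.

Such a well never satisfies Eq. (11), so we combine several of them.

### C. Mott-insulating slab

We take $N=4$ and

$$\kappa_{1,2}=\kappa(1\mp6\sigma),\qquad \kappa_{3,4}=2\kappa(1\mp6\sigma^2),\qquad \sigma=e^{-2\kappa L}, \tag{15}$$

where $L$ is large and $1/2\le\kappa\le\kappa_+$. The constant $\kappa_+<1$ is fixed below.

Put $y=x-L$ and $\zeta=e^{-2\kappa y}$. For $0\le x\le2L$, up to a factor $1+O(L\sigma)$ in each term, Eq. (6) gives

$$\tau=(1+\zeta)^3+81\sigma^2\zeta^2+(3\sigma^2+81\sigma^4)\zeta^4+3\sigma^4\zeta^5+\sigma^6\zeta^6.$$

Since $\sigma\zeta\le1$, the terms after $(1+\zeta)^3$ have relative size $O(\sigma)$. All terms are positive exponentials whose rates are accurate to $O(\sigma)$, so the estimate can be differentiated. Thus $U\to6\kappa^2{\rm sech}^2\kappa y$ uniformly on this interval as $L\to\infty$, together with its derivative.

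For $y\ge0$ we also have

$$U=\sum_{j=1,2}c_je^{-2\kappa_jy}+O(e^{-3\kappa y}),\qquad c_j\to12\kappa^2.$$

Equation (10) yields $\phi=\sum c_je^{-2\kappa_jy}/(8+4\kappa_j^2)+O(e^{-3\kappa y})$, the corresponding expansion of $\phi'$, and

$$v=\sum_{j=1,2}\frac{c_j(1-\kappa_j^2)}{2(2+\kappa_j^2)}e^{-2\kappa_jy}+O(e^{-3\kappa y}).$$

So $\psi'$ and $v$ are positive beyond a value of $y$ that is independent of $L$ and $\kappa$.

On bounded intervals of $y$, $\psi$ converges in $C^1$ to the solution of Sec. III B with $b=3\kappa^2/(2+\kappa^2)$. Here $\kappa^2<b<1$ and $b\ge1/3$. By Eq. (12) and compactness in $\kappa$, there are constants $y_0,Y,L_0>0$ such that for $L\ge L_0$:

- (a) $\psi,\psi'>0$ for $y\ge-y_0$, and $v>0$ for $y\ge0$.
- (b) $m(x=L)>1/3$, and $6m(x=L)>U(x)$ for $0\le x\le L$.
- (c) $U'>0$ for $-Y\le y\le-y_0$, and $U<1$ for $-L\le y\le-Y$.

We now use $\kappa$ as a shooting parameter. Let $\mathcal B$ be the set of $(\kappa,L)$ for which some $x_1\ge0$ has $\psi'(x_1)<0$ and $\psi>0$ on $[x_1,\infty)$. This set is relatively open.

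For $\kappa=1$ the single-well solution is $\tanh y$. Choose $\kappa_+$ so close to 1 that the single-well solution still has $\psi'>0$ for $y\ge-1$ and is negative at $y=-1$. For large $L_0$ the edge $\kappa=\kappa_+$ then lies outside $\mathcal B$.

For $\kappa=1/2$, follow the single-well solution from $+\infty$. As long as $\psi,\psi'\ge0$, integrating $H'=Um'$ gives $2m^2\le H\le3m/2$, so $\psi\ge1/2$. The inequality $\psi'\ge0$ cannot persist to $-\infty$, since $\psi''$ would then have a nonzero limit. For large $L_0$ the edge $\kappa=1/2$ therefore lies in $\mathcal B$.

Consider a boundary point of $\mathcal B$. Taking a limit from inside gives $x_1\in[0,L-y_0]$ with $\psi'(x_1)\le0$ and $\psi\ge0$ on $[x_1,\infty)$. A zero of $\psi$ on this interval would be double, which is impossible. Since the point is not in $\mathcal B$, we have $\psi'\ge0$ on the interval and $\psi'(x_1)=0$.

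Suppose that $x_1>0$. Then $\psi'\ge0$ also just to the left of $x_1$. Hence $\psi''=0$ and $\psi'''=-U'\psi\ge0$ at $x_1$. By (b) this means $U=4m>4/3$ and $U'\le0$, contradicting (c). Thus $x_1=0$. Monotonicity of $\psi$ and (b) give $v>0$ on $[0,L]$. Every boundary point of $\mathcal B$ therefore satisfies Eq. (11).

For these solutions $\psi''\ge\psi/3$ on $|x|\le L-Y$, so

$$\psi\le2e^{-(L-Y-|x|)/\sqrt3}. \tag{16}$$

It follows that $V=3\int m\,dx-12\kappa=6L+O(1)$.

In any rectangle $L_0\le L\le L_1$, the boundary of $\mathcal B$ is a closed set that meets every path between the two $\kappa$ edges. It therefore contains a connected set joining $L=L_0$ to $L=L_1$. Since $V$ is continuous and $L_1$ is arbitrary, every sufficiently large strength occurs.

Deep inside the barrier $\psi\simeq0$ and $v\simeq3$. This is a Mott region whose gap $\sqrt{v-1}$ equals $\Delta$. The Higgs wave crosses it as a gapped excitation of the insulator.

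We turn to NG modes with fixed $k$ and $\gamma<\sqrt{4-k^2}$. The potential in Eq. (3) is $4m-U$. By Eq. (16) it exceeds $k^2+\gamma^2$ on $[0,x_*]$, where $x_*=L-O(1)$. Hence $f_{\rm e}f_{\rm o}(x_*)\ge\sinh(2\gamma x_*)/2\gamma$. Also $|f(x_*)|=O(1)$, because $\int_{x_*}^\infty|4m-U|\,dx=O(1)$.

From $f=f(0)f_{\rm e}+f'(0)f_{\rm o}$ we obtain

$$kf_{\rm o}(x_*)={\rm Im}[\bar f(0)f(x_*)],\qquad kf_{\rm e}(x_*)={\rm Im}[\bar f(x_*)f'(0)].$$

Thus $|f(0)f'(0)|\ge{\rm const}\times e^{2\gamma L}$, and Eq. (5) gives

$$\mathcal T_{\rm NG}=O(e^{-4\gamma L})=O(e^{-2\gamma V/3}). \tag{17}$$

This proves statement 2.

### D. Barrier of arbitrary strength

To reach any $V>0$ we use a chain of shallow wells $u(x)=2\epsilon^2{\rm sech}^2\epsilon x$. Let $\chi$ be the solution of Eq. (10) for $U=u$, and put $A=-\chi'(0)$. Appendix A shows that, for small $\epsilon$,

$$\chi=\frac u8[1+O(\epsilon)]\quad(x\ge0),\qquad e^{-5/\epsilon}\le A\le e^{-4/\epsilon}. \tag{18}$$

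Fix $V$, take $N$ even and large, and let $\ell$ be the integer nearest to $3\sqrt8N^2/(2\pi V^2)$. We vary $\epsilon$ and a spacing $D$ over the rectangle

$$0.99V\le N\epsilon\le1.01V,\qquad 2\pi\ell\le\Theta\equiv\sqrt8D-\sqrt2\epsilon\le2\pi(\ell+1). \tag{19}$$

In this subsection $\sigma=e^{-\epsilon D}$, and $O^*$ denotes a bound up to a fixed power of $N$. Since $2.9<\epsilon^2D<3.1$, both $\sigma^2/A$ and $A/\sigma$ are exponentially small in $N$.

In Eq. (6) we choose

$$\kappa_j=\epsilon(1+2\sigma\mu_j),\qquad \mu_j=2\cos\frac{j\pi}{N+1}.$$

With $x_p=(N+1-2p)D/2$ and $u_p=u(x-x_p)$, Appendix A gives

$$U=\sum_{p=1}^Nu_p+O^*(\sigma^2)\qquad(|x|\le ND), \tag{20}$$

$$U=O(e^{-\epsilon(x-x_1)}),\qquad \phi=\frac U8[1+O(\epsilon)]\qquad(x\ge x_1). \tag{21}$$

We compare $\phi$ with the even function $\tilde\phi=\sum_p\chi(|x-x_p|)$. Each term has a derivative jump $-2A$ at its center, and products of different terms are $O(\sigma^2)$. The difference $\eta=\phi-\tilde\phi$ therefore obeys

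$$\eta''+(8+q)\eta=2A\sum_p\delta(x-x_p)+r_1+O(\eta^2), \tag{22}$$

where $q=U-24\tilde\phi+12\tilde\phi^2$ and $\int_0^\infty(1+x)|r_1|\,dx=O^*(\sigma^2)$.

Since $\int|q|\,dx=O(1)$, estimate (A1) gives $\eta=O(NA)$ on $x\ge0$ and $\int_0^\infty\eta^2dx=O^*(A^2)$. On $[0,x_1]$ we have $U\ge\epsilon^2\sigma$, which is exponentially larger than $\eta$. The expression for $\phi$ in Eq. (21) thus holds on all of $x\ge0$. Throughout the rectangle we obtain $\psi>0$ on $x\ge0$ and

$$v=\frac U4[1+O(\epsilon)]>0,\qquad 2\int_0^\infty v\,dx=N\epsilon[1+O(\epsilon)]. \tag{23}$$

It remains to arrange $\psi'(0)=0$. Let $w''+(8+q)w=0$ with $w(0)=1$ and $w'(0)=0$. This function is bounded. Multiplying Eq. (22) by $w$ and integrating gives

$$\psi'(0)=2A\sum_{j=1}^{N/2}w\big((j-\tfrac12)D\big)+O^*(\sigma^2).$$

The function $q$ differs from $q_0=-2\sum u_p$ by $O(\epsilon)$ in $L^1$, and $\int(|q_0'|+q_0^2)\,dx=O(\epsilon)$. The Liouville-Green estimate therefore gives

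$$w(x)=\cos\Big(\sqrt8x+\frac1{2\sqrt8}\int_0^xq_0\,dx'\Big)+O(\epsilon).$$

Each well has $\int u\,dx=4\epsilon$, so

$$\psi'(0)=2A\Big[\sum_{j=1}^{N/2}\cos\big((j-\tfrac12)\Theta\big)+O(N\epsilon)\Big]. \tag{24}$$

On the two $\Theta$ edges the sum is $(-1)^\ell N/2$ and $(-1)^{\ell+1}N/2$. Thus $\psi'(0)$ has opposite signs there. By Eq. (23), $2\int_0^\infty v\,dx-V$ has opposite signs on the two $\epsilon$ edges. The Poincaré-Miranda theorem states that two continuous functions with these sign properties have a common zero. At that point Eq. (11) holds and the strength is exactly $V$. This proves statement 1.

### E. Perfect transmission and antibound states

Suppose that a barrier as in statement 3 has $\mathcal T\equiv1$. Equation (2) can be written $\phi''=2\psi(1+\psi)\phi-2v\psi$, so $\phi$ and $U$ decay exponentially.

By inverse scattering theory [15], a reflectionless potential with this decay is an $N$-soliton potential. It is analytic and has the amplitude (7), which has no pole in the lower half plane. By Eq. (8), $\psi$ and $v$ are analytic too, so $v$ cannot have bounded support.

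If $N=0$, then $U=0$, which forces $\psi=1$ and $v=0$. If $N=1$, then $U=2\kappa^2{\rm sech}^2\kappa x$ after a translation, and $b<1$. Both $\psi(x)$ and $\psi(-x)$ solve Eq. (8) and tend to 1 at $+\infty$, so they coincide. This gives $\psi'(0)=0$, contradicting Eq. (12). Hence $N\ge2$, and statement 3 follows.

For an even barrier, transparency at all energies thus requires an odd bound state, the same state that destroys perfect transmission for the δ function.

### F. Narrow barrier of general shape

Let $v$ be as in statement 4, with support in $|x|\le h\le1/2$. On $x>0$ we write $d\nu=-dv$, a positive measure.

First, $\psi'\ge0$ on $x>0$. On a maximal interval with $\psi'<0$, the function $v-m$ would decrease and would be negative somewhere. From there on $\psi''<0$, and $\psi$ would reach zero.

Put $s=k^2$ and $P=f_{\rm e}f_{\rm o}$. Products of solutions of Eq. (4) are annihilated by $\mathcal L=\partial_x^3+4(s+U)\partial_x+2U'$, with derivatives of $v$ read as measures. For $x>h$, $\psi$ is a shifted $\tanh x$, and [7]

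$$f=\frac{3\psi^2-3ik\psi-k^2-1}{2-3ik-k^2}e^{ikx}.$$

In this region $Z\equiv(s+1)(s+4)|f|^2$ coincides with

$$Z_0\equiv9n^2+3(s-2)n+(s+1)^2.$$

Equation (2) gives $\psi'^2=m^2-2I$, where $I=\int_x^\infty vn'\,dx'\ge0$. It follows that

$$\mathcal L1=-12n'-4v',\qquad \mathcal Ln=(4s+16-24n)n',$$

$$\mathcal Ln^2=[24(nv-I)+12+8(s-2)n]n'+4n^2v'.$$

Combining these, we find

$$\mathcal LZ_0=4v'[9n^2-(s+1)^2]+216n'(nv-I).$$

Since $P(0)=P''(0)=0$ and $P'(0)=1$, integrating $P\mathcal L(Z_0-Z)$ by parts gives $Z'(0)=-\int_0^\infty P\mathcal LZ_0\,dx$. We insert $(nv-I)(x)=\int_{y>x}[2n(x)-n(y)]\,d\nu(y)$ and use Eq. (5). With $G=Z'(0)/2$, the exact transmission probability is

$$\mathcal T^{-1}=1+\frac{G^2}{s(s+1)^2(s+4)^2},\qquad G=2\int P\,[9n^2-\Gamma-(s+1)^2]\,d\nu, \tag{25}$$

where

$$P(y)\Gamma(y)=54\int_0^yP(x)[2n(x)-n(y)]n'(x)\,dx. \tag{26}$$

In the δ-function limit $G=V[9n(0)^2-(s+1)^2]$, which reproduces the formula of Ref. [7].

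Appendix B proves that, for $0\le s\le2$, we have $P>0$ and $\Gamma\ge0$ on $(0,h]$, and that $G/\int P\,d\nu$ is strictly decreasing in $s$. In this range $G<0$ whenever $s+1>3n(h)$, in particular at $s=2$. So $G$ has exactly one zero in $(0,2]$ if $G(0)>0$, and none otherwise.

At $s=0$ we have $G=4f(0)f'(0)$, and $f=(3n-1)/2$ for $x\ge h$. By the oscillation theorem, the zeros of $f$ on $x>0$ count the odd bound states. There are three cases.

- **No odd bound or threshold state.** Then $f>0$ on $x\ge0$. Integrating $(\psi f'-\psi'f)'=-4m\psi f$ gives $f'(0)>0$, so $G(0)>0$.
- **An odd threshold state.** Then $f(0)=0$ and $G(0)=0$. Perfect transmission occurs in the limit $k\to0$.
- **An odd bound state.** If $3n(h)<1$, we already know that $G(0)<0$. Otherwise $f$ has a zero in $(0,h]$. Since $U\le6$ and $\sqrt6h<\pi/2$, Sturm comparison gives $ff'<0$ from that zero down to the origin. Again $G(0)<0$.

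This proves statement 4, together with the bound $k^2\le3\psi(h)^2-1$ on the wave number of perfect transmission. It includes the rectangular barrier of unit width treated numerically in Ref. [7].

## IV. Conclusion

The single transparent wave number and the critical strength found in Ref. [7] persist, for $k\le\sqrt2$, for all bell-shaped barriers up to one healing length wide. Neither restriction applies to extended barriers. Repulsive barriers of every strength can transmit all Higgs modes without reflection, and they do so without antibound poles.

The chain of Sec. III D is low and wide. The slab of Sec. III C destroys superfluidity in its interior and blocks NG modes of any fixed frequency $0<\omega<\Delta$. It could therefore separate Higgs excitations from low-energy phonons.

These results concern the linearized TDGL theory with particle-hole symmetry. They do not include Higgs damping or the mixing with NG modes that appears farther from the Mott transition [6]. The transparent profiles are specified by Eqs. (6) and (8) at parameter values whose existence we have proved but which we have not evaluated.

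## Appendix A: Estimates for the chain

**Stability.** Let $\tilde\phi$ be bounded and exponentially decaying, with residual $r=\tilde\phi''+8\tilde\phi-F(\tilde\phi)$. Put $\varrho(x)=\int_x^\infty|r|$. The difference $\eta=\phi-\tilde\phi$ obeys $\eta''+(8+q)\eta=-r+O(\eta^2)$, with $q$ as in Eq. (22). If $\int_{x_0}^\infty|q|=O(1)$ and $\varrho(x_0)+\int_{x_0}^\infty\varrho$ is sufficiently small, then

$$|\eta|+|\eta'|=O(\varrho(x))\qquad(x\ge x_0). \tag{A1}$$

Indeed, as long as $|\eta|\le1$ and $\int_x^\infty|\eta|\le1$, the quadratic term can be absorbed in $q$. Gronwall's inequality with the kernel of Eq. (10) then gives (A1). This bound in turn keeps both quantities below 1 down to $x_0$.

**Proof of Eq. (18).** For $U=u$ take $\tilde\phi=u/8$. Then $r=O(\epsilon^2u)$ and $\varrho=O(\epsilon u)$ on $x\ge0$, which gives the first formula. The lower bound on $A$ follows from Eq. (14), because $m_2$ is of order $\epsilon^4$ and $\sqrt2\pi<5$.

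Since $3/2<\pi/2$, the same stability estimate holds on every horizontal half-line in the region ${\rm Re}\,x\ge0$, $|{\rm Im}\,x|\le3/(2\epsilon)$. Starting from its convergent series at large ${\rm Re}\,x$, $\chi$ continues analytically to this region and is $O(\epsilon^2)$ there.

The function $d(t)=\chi(-it)-\chi(it)$ then satisfies $d''=[8+O(\epsilon^2)]d$, with $d(0)=0$ and $|d'(0)|=2A$. The perturbation has integral $O(\epsilon)$, so

$$|d(3/2\epsilon)|\ge{\rm const}\times Ae^{3\sqrt2/\epsilon}.$$

As $d$ is bounded and $3\sqrt2>4$, the upper bound follows.

**Proof of Eq. (20).** A subset $\Omega$ of size $p$ contributes to $\tau$ the term

$$\sigma^{-p(N-p)}e^{-2p\epsilon x}\,C_\Omega\,e^{-4\epsilon\sigma x\sum_{i\in\Omega}\mu_i}\prod_{i\in\Omega,\,j\notin\Omega}[1+\sigma(\mu_i+\mu_j)],$$

where $C_\Omega=\prod_{i\in\Omega,\,j\notin\Omega}|\mu_i-\mu_j|^{-1}$. The numbers

$$a_i=\prod_{j\ne i}|\mu_i-\mu_j|^{-1}=\frac2{N+1}\sin^2\frac{i\pi}{N+1}$$

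are weights at the points $\mu_i$ for which the monic polynomials $\sin((l+1)\vartheta)/\sin\vartheta$ in $\mu=2\cos\vartheta$, $0\le l<N$, are orthonormal. The Cauchy-Binet formula for the Gram matrix of the first $p$ polynomials gives

$$1=\sum_{|\Omega|=p}\ \prod_{i\in\Omega}a_i\prod_{\substack{i<j\\ i,j\in\Omega}}(\mu_i-\mu_j)^2=\sum_{|\Omega|=p}C_\Omega.$$

The corrections linear in $\sigma$ cancel under $\mu\to-\mu$. For $|x|\le ND$, the subsets of size $p$ thus sum to

$$\sigma^{-p(N-p)}e^{-2p\epsilon x}[1+O^*(\sigma^2)],$$

and the first two derivatives of the relative error obey the same bound.

The terms of degree $p$ in $\tau_0=\prod_j(1+e^{-2\epsilon(x-x_j)})$ have the same leading form. They are multiplied by a Gaussian binomial coefficient in $\sigma^2$, which is $1+O(\sigma^2)$. All terms are positive, so $\tau/\tau_0-1$ and its first two derivatives are $O^*(\sigma^2)$. Since $2(\ln\tau_0)''=\sum u_p$, Eq. (20) follows.

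**Proof of Eq. (21).** At $x=x_1$ the terms with $p=1$ sum to $1+O^*(\sigma^2)$. Those with $p\ge2$ sum to $O(\sigma^2)$ and decay faster. Hence $\zeta=\tau-1$ obeys

$$\zeta^{(l)}=(-2\epsilon)^l\zeta\,[1+O^*(\sigma)]\qquad(x\ge x_1,\ l\le4).$$

It follows that $U$ is comparable to $\epsilon^2\zeta$, with $U''=O(\epsilon^2U)$ and $\int_x^\infty U=O(U/\epsilon)$. Applying (A1) to $\tilde\phi=U/8$ gives Eq. (21).

## Appendix B: Estimates for narrow barriers

Let $0\le s\le\bar s$, with $\bar s=1/2$ or $2$. Put $\alpha=\sqrt{\bar s+4}$ and $\beta=\sqrt{\bar s+6}$. All positions below lie in $(0,1/2]$.

The function $\theta=f_{\rm e}/\psi$ obeys $(n\theta')'=-n(s+4m)\theta$. Thus $g=-\theta'/\theta$ satisfies $g'=s+4m+g^2-gn'/n$. Since $n'\ge0$ and $s+U\le\beta^2$, Riccati comparison gives

$$0\le-\theta'/\theta\le\alpha\tan\alpha x,\qquad f_{\rm o}'/f_{\rm o}\ge\beta\cot\beta x>0. \tag{B1}$$

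In particular $P=\psi\theta f_{\rm o}>0$, and $\theta f_{\rm o}/(\cos\alpha x\sin\beta x)$ is nondecreasing. The denominator is log-concave and at most $[1+(\beta-\alpha)/2]/2$. For $x\le y$ it follows that

$$\frac{\theta f_{\rm o}(x)}{\theta f_{\rm o}(y)}\le\rho\equiv\frac{1+(\beta-\alpha)/2}{2\cos(\alpha/2)\sin(\beta/2)}. \tag{B2}$$

Next let $\Lambda=-\partial_s\ln P$. It vanishes at the origin, and the Wronskian identity gives $\Lambda'=\sum_{a={\rm e,o}}f_a^{-2}\int_0^xf_a^2\,dx'>0$. By (B1), $f_{\rm e}/\cos\alpha x$ and $f_{\rm o}$ are nondecreasing. Therefore

$$0\le\Lambda\le\Lambda_0\equiv\frac{\tan(\alpha/2)}{4\alpha}+\frac18. \tag{B3}$$

For $\bar s=1/2$ we have $\rho<1.31$ and $\Lambda_0<0.34$. For $\bar s=2$ we have $\rho<1.8$ and $\Lambda_0<0.41$.

In the variable $t=n(x)/n(y)$, $\Gamma(y)$ is a positive multiple of $\int\theta f_{\rm o}\sqrt t\,(2t-1)\,dt$, taken from $n(0)/n(y)$ to 1. Now

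$$\int_{1/2}^1\sqrt t\,(2t-1)\,dt=(1+\sqrt2)\int_0^{1/2}\sqrt t\,(1-2t)\,dt.$$

Since $\rho<1+\sqrt2$, (B2) shows that $\Gamma\ge0$.

The inequality $\psi'\le m$ gives $nn'<0.372$ and $n'\le4/(3\sqrt3)$. Using $2n(x)-n(y)\le n(x)$ in Eq. (26), we obtain $\Gamma\le10.1\rho$.

Differentiating $P(x)/P(y)$ in $s$ multiplies it by $\Lambda(y)-\Lambda(x)\in[0,\Lambda_0]$. Only the region $t<1/2$, where $P(x)/P(y)\le\rho/\sqrt2$, contributes positively to $-\partial_s\Gamma$. Hence

$$-\partial_s\Gamma\le54\,\frac{\rho\Lambda_0}{\sqrt2}\,\frac{[n(y)-n(0)]^2}{4}\le\sqrt2\,\rho\Lambda_0.$$

Let $\langle\cdot\rangle$ be the average with respect to $P\,d\nu/\int P\,d\nu$. Then

$$\frac d{ds}\langle9n^2-\Gamma\rangle=-\langle\partial_s\Gamma\rangle-{\rm Cov}(9n^2,\Lambda)+{\rm Cov}(\Gamma,\Lambda).$$

The first covariance is nonnegative because both functions are nondecreasing. The second is at most one quarter of the product of the two ranges. The derivative is therefore at most $(\sqrt2+10.1/4)\rho\Lambda_0<4\rho\Lambda_0$.

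This is less than 2 for $0\le s\le1/2$ and less than 3 for $1/2\le s\le2$. In both ranges it is less than $2(s+1)$. Hence

$$\frac{G}{2\int P\,d\nu}=\langle9n^2-\Gamma\rangle-(s+1)^2$$

is strictly decreasing on $[0,2]$.
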